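\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[letterpaper,margin=1.1in]{geometry}

\newcommand{\G}{\mathscr G}
\newcommand{\bp}[1]{\mathbb P\left( #1 \right)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{A short proof of the Hoffmann--J{\o}rgensen inequality\\
in metric semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Hoffmann--J{\o}rgensen inequality of Khare
and Rajaratnam [\textit{Ann. Probab.} \textbf{45} (2017) 4101--4111],
including its order statistics form. The proof has three features. First,
it replaces the usual sequence of stopping times by one recursion, driven
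by the first exit time from a ball. Second, it gives a slightly better
bound. Finally, it corrects the published statement, which can fail when
the distance between its two base points exceeds the first level $t_1$.
We prove the statement as published when that distance is at most $t_1$,
and with a sharp correction to the threshold otherwise.
\end{abstract}

\section{Introduction}

The purpose of this note is to give a short, self-contained proof of the
general Hoffmann--J{\o}rgensen inequality of Khare and Rajaratnam
\cite{KR} (see Theorem~\ref{Tmain}). Inequalities of this type go back to
Kahane \cite{Kah} and Hoffmann--J{\o}rgensen \cite{HJ}. They turn a tail
bound for a random walk at one level into a much smaller bound at a
higher level. The following is the textbook form.

\begin{theorem}[Ledoux and Talagrand, {\cite[Proposition 6.7]{LT}}]
\label{Tlt}
Let $X_1,\dots,X_n$ be independent random vectors in a separable Banach
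space. Put $U_n := \max_{j \leq n} \|X_1+\cdots+X_j\|$ and
$M_n := \max_{j \leq n}\|X_j\|$. For $s,t>0$,
\[
\bp{U_n > 3t+s} \leq \bp{U_n>t}^2 + \bp{M_n>s}.
\]
\end{theorem}

Johnson and Schechtman \cite{JS} obtained higher powers by iteration.
Klass and Nowicki \cite{KN} gained a factorial for positive or symmetric
summands, and a version for arbitrary summands followed.

\begin{theorem}[Hitczenko and Montgomery-Smith, {\cite[Theorem 1]{HM}}]
\label{Thm}
In the same setting, for every integer $K \geq 1$,
\[
\bp{U_n > 2Kt+(K-1)s} \leq \frac{1}{K!}
\left(\frac{\bp{U_n>t}}{\bp{U_n\leq t}}\right)^K + \bp{M_n>s}.
\]
\end{theorem}

The inequality of \cite{KR} contains both results, allows several levels
$t_1,\dots,t_k$, and is set in a metric semigroup. Its proof builds on
that of \cite{HM}, and is reused in Khare's later extension \cite{Kh}; we
know of no other. That proof constructs $K$ successive stopping times and
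shows by a case analysis that they exist. It then sums a product of
passage probabilities over all their values. Only partial sums of these
probabilities are controlled, by two separate estimates, so the factorial
is extracted by repeatedly changing the order of summation as in
\cite{HM}. The first level needs a computation of its own.

Our proof needs none of these steps. At each level it uses only the first
exit time $T$ of the original walk. If the walk has not exited by time $a$
and travels far afterwards, then it must exit, and must still travel far
after time $T$. This observation gives the recursion~\eqref{Erec}, from
which both the power bound and the factorial bound follow in a few lines.

Several ingredients are borrowed. Splitting the path at $T$ is the
original idea of \cite{Kah,HJ}. Intersecting with the independent event
$\{T>a\}$, and counting orderings to produce a factorial, come from
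\cite{HM}. Placing the largest increments inside the threshold is due to
Klass and Nowicki \cite{KN}, and the order statistics error term is
attributed in \cite{KR} to Rudelson. The grouping into levels and
Lemma~\ref{Lnorm} are from \cite{KR}. Our contribution is to combine these
ingredients into a single recursion. No earlier result is assumed in the
proof.

\section{Metric semigroups and the main result}

The setting is that of \cite{KR}.

\begin{definition}
A semigroup $\G$ with a metric $d$ is a \textit{metric semigroup} if
$d(xz,yz)=d(x,y)=d(zx,zy)$ for all $x,y,z\in\G$.
\end{definition}

\begin{definition}
Let $X_1,\dots,X_n$ be Borel random variables in a separable metric
semigroup $\G$, and let $z_0,z_1\in\G$. Put $S_j := X_1\cdots X_j$ and
\[
U_n := \max_{1\leq j\leq n} d(z_1,z_0S_j), \qquad
Y_j := d(z_0,z_0X_j), \qquad
M_n := \max_{1\leq j\leq n} Y_j, \qquad
\rho := d(z_0,z_1).
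\]
\end{definition}

Throughout, empty sums are $0$ and $0^0=1$.

\begin{utheorem}\label{Tmain}
In this setting, let $X_1,\dots,X_n$ be independent. Given positive
integers $k,n_1,\dots,n_k$ and levels $t_1,\dots,t_k\geq 0$, put
$p_i := \bp{U_n>t_i}$, $q_i := 1-p_i$, and
\[
K := \sum_{i=1}^k n_i, \qquad
\theta := (2n_1-1)t_1+2\sum_{i=2}^k n_it_i, \qquad
\eta := \max(\rho-t_1,0).
\]
Let $Y$ be the sum of the $K-1$ largest of $Y_1,\dots,Y_n$ (of all of
them, if $K-1>n$). Then
\begin{equation}\label{Emain}
\bp{U_n>\theta+\eta+Y} \leq B :=
\prod_{i=1}^k \frac{p_i^{n_i}}{\max(1,\, n_i!\,q_i^{n_i-1})}.
\end{equation}
Consequently, for every $s\geq 0$,
\begin{equation}\label{Econs}
\bp{U_n>\theta+\eta+(K-1)s} \leq B+\bp{Y>(K-1)s} \leq B+\bp{M_n>s}.
\end{equation}
\end{utheorem}

For comparison, let $I_0 := \{i : n_i!\,q_i^{n_i-\delta_{i1}}\leq 1\}$,
where $\delta_{i1}$ is the Kronecker delta. Theorem~A of \cite{KR} asserts
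\eqref{Econs} for $K\leq n+1$, with $\eta$ omitted and with $B$ replaced
by
\[
B' := q_1^{{\bf 1}_{1\notin I_0}} \prod_{i\in I_0} p_i^{n_i}
\prod_{i\notin I_0} \frac{1}{n_i!}\left(\frac{p_i}{q_i}\right)^{n_i}
= \prod_{i=1}^k \frac{p_i^{n_i}}{\max(1,\, n_i!\,q_i^{n_i-\delta_{i1}})}.
\]
Since $q_i\leq 1$, we have $B\leq B'$. Thus Theorem~\ref{Tmain} contains
both forms of the published inequality whenever $\rho\leq t_1$, and in
particular whenever $z_0=z_1$. In a Banach space with $z_0=z_1=0$ and all
$t_i=t$, the choice $k=2$, $n_1=n_2=1$ gives Theorem~\ref{Tlt}, and the
choice $k=1$ gives Theorem~\ref{Thm}.

For $\rho>t_1$ the published statement, which also appears in \cite{Kh},
is false in general, and $\eta$ is the correction that it needs.

\begin{example}\label{Ex}
Take $\G=(\mathbb R,+)$, $z_1=0$, $z_0=\rho>0$ and $n=1$, and let
$X_1=\pm\rho$ with equal probabilities. Then $M_1=\rho$, and $U_1$ is $0$
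or $2\rho$ with equal probabilities. Let $k=2$, $n_1=n_2=1$, $s=\rho$ and
$t_1,t_2\in[0,\rho)$. The published inequality reads
\[
\bp{U_1>t_1+2t_2+\rho}\leq \tfrac14 .
\]
For $\rho=1$ and $t_1=t_2=\frac14$, the left side is $\frac12$. Moreover,
for any $t_1<\rho$ and $t_2=0$, it remains $\frac12$ if the threshold is
raised by less than $\rho-t_1$. Hence $\eta$ cannot be replaced by a
smaller nonnegative function of $\rho$ and $t_1$.
\end{example}

The discrepancy arises in Step~2 of the proof in \cite{KR}. There the
position just before the first exit is taken to lie within $t_1$ of $z_1$.
If the exit occurs at time $1$, that position is $z_0$.

\section{Proof of the theorem}

We have $d(xy,x'y')\leq d(xy,x'y)+d(x'y,x'y')=d(x,x')+d(y,y')$, so
multiplication is continuous. As $\G$ is separable, all the quantities
below are therefore measurable. We need only one more fact about $\G$.

\begin{lemma}\label{Lnorm}
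For $x,y\in\G$, the distance $d(x,xy)$ does not depend on $x$.
\end{lemma}

\begin{proof}
Multiply by $y$ on the right and then cancel $x$ on the left:
$d(x,xy)=d(xy,xy^2)=d(y,y^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
Write $W_0:=z_0$ and $W_j:=z_0S_j$. We consider the event in \eqref{Emain}
together with its analogues for the walk after time $a$, where
$0\leq a\leq n$. Define a center $o_a$ and a radius $c_a(t)$ by
\[
o_0:=z_1, \quad c_0(t):=\max(t,\rho); \qquad\qquad
o_a:=W_a, \quad c_a(t):=2t \quad (a\geq 1).
\]
Let $D_a:=\max_{a<h\leq n} d(o_a,W_h)$, with $D_n:=0$. Let $L_a(r)$ be the
sum of the $r$ largest of $Y_{a+1},\dots,Y_n$ (of all of them, if there
are fewer than $r$). List $t_1,\dots,t_k$ in order as $u_1,\dots,u_K$,
repeating each $t_i$ exactly $n_i$ times. For $1\leq l\leq K$, put
\[
E_l(a):=\bigl\{D_a>c_a(u_l)+2(u_{l+1}+\cdots+u_K)+L_a(K-l)\bigr\},
\]
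and let $E_{K+1}(a)$ be the sure event. These events increase with $l$.
Put $f_l(a):=\bp{E_l(a)}$ and $F_l:=\max_{0\leq a\leq n} f_l(a)$. The left
side of \eqref{Emain} is $f_1(0)$.
\medskip

\textit{Step 1.}
Fix $l\leq K$ and put $t:=u_l$. Let $T$ be the first $j\in\{1,\dots,n\}$
with $d(z_1,W_j)>t$, and let $T:=\infty$ if there is none. We claim that
\begin{equation}\label{Erec}
\bp{T>a}\, f_l(a) \leq \sum_{j=a+1}^n \bp{T=j}\, f_{l+1}(j),
\qquad 0\leq a\leq n.
\end{equation}

Suppose that $T>a$ and that $E_l(a)$ occurs. At every time $h$ with
$a\leq h<T$ we have $d(o_a,W_h)\leq c_a(t)$. For $a=0$ this holds by the
definitions of $T$ and $\rho$, and for $a\geq1$ it holds because $W_a$ and
$W_h$ both lie within $t$ of $z_1$. Since $D_a>c_a(t)$, it follows that
$T=j$ for some $a<j\leq n$. Now $d(W_{j-1},W_j)=Y_j$ by Lemma~\ref{Lnorm},
so the triangle inequality through $W_{j-1}$ and $W_j$ gives
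\[
D_a\leq c_a(t)+Y_j+D_j.
\]
If $l<K$, then also $L_a(K-l)\geq Y_j+L_j(K-l-1)$, and hence
\[
D_j>2(u_{l+1}+\cdots+u_K)+L_j(K-l-1).
\]
Thus $E_{l+1}(j)$ occurs, as it trivially does if $l=K$. We have shown
that
\[
\{T>a\}\cap E_l(a)\ \subset\
\bigcup_{j=a+1}^n \bigl(\{T=j\}\cap E_{l+1}(j)\bigr).
\]
For $j\geq1$, Lemma~\ref{Lnorm} shows that $E_l(j)$ and $E_{l+1}(j)$
depend only on $X_{j+1},\dots,X_n$, whereas $\{T>j\}$ and $\{T=j\}$ depend
only on $X_1,\dots,X_j$. Also, $\{T>0\}$ is the sure event. So each
intersection above is one of independent events, and \eqref{Erec} follows.
\medskip

\textit{Step 2.}
Suppose that $u_l=\cdots=u_{l+m-1}=t$, so that these $m$ indices share the
same $T$. Put $p:=\bp{U_n>t}$ and $q:=1-p=\bp{T=\infty}$. We claim that
\begin{equation}\label{Eblock}
F_l\leq \frac{p^m}{\max(1,\, m!\,q^{m-1})}\,F_{l+m}.
\end{equation}
If $q=0$, this says $F_l\leq F_{l+m}$, which holds since the events
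increase with $l$. Assume $q>0$. Then $Q_a:=\bp{T>a}$ lies in $[q,1]$, and
\[
\sum_{j=a+1}^n\bp{T=j}=Q_a-q\leq p\,Q_a.
\]
Hence \eqref{Erec} gives $F_l\leq pF_{l+1}\leq\cdots\leq p^mF_{l+m}$.
Alternatively, substitute \eqref{Erec} into itself $m-1$ times, using
$Q_j\geq q$ each time:
\[
Q_a f_l(a)
\leq \frac{F_{l+m}}{q^{m-1}} \sum_{a<j_1<\cdots<j_m\leq n}
\bp{T=j_1}\cdots\bp{T=j_m}
\leq \frac{F_{l+m}}{q^{m-1}}\cdot\frac{(p\,Q_a)^m}{m!}.
\]
The last inequality holds because each product occurs $m!$ times in the
expansion of $(\sum_{j=a+1}^n\bp{T=j})^m$. Dividing by $Q_a$ and using
$Q_a^{m-1}\leq 1$ completes the proof of \eqref{Eblock}.

Apply \eqref{Eblock} with $(t,m)=(t_1,n_1),\dots,(t_k,n_k)$ in turn. This
gives $f_1(0)\leq F_1\leq BF_{K+1}=B$, which is \eqref{Emain}. Finally,
$U_n>\theta+\eta+(K-1)s$ implies that $U_n>\theta+\eta+Y$ or $Y>(K-1)s$,
and the latter implies $M_n>s$. This proves \eqref{Econs}.
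\end{proof}

\subsection*{Concluding remarks}

We end with three complements. First, the statement of \cite{KR} can also
be repaired without changing its threshold. It holds for all $z_0,z_1$ if
time $0$ is included in the maximum, that is, if $U_n$ is replaced
throughout by $\max(U_n,\rho)$. Indeed, every level $t_i<\rho$ then
contributes the factor $1$, so there is nothing to prove if all levels are
of this kind. Otherwise delete these levels, which does not increase
$\theta+Y$, and apply \eqref{Emain} to the rest. Now $\eta=0$, and all
levels and thresholds are at least $\rho$, so $U_n$ and $\max(U_n,\rho)$
exceed them on the same events.

Second, apart from measurability, the invariance of the metric entered only
through Lemma~\ref{Lnorm}. The proof therefore applies unchanged to the
separable strongly left-invariant semigroups of \cite{Kh}, provided that
multiplication is Borel measurable.

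Third, Klass and Nowicki \cite{KN2} bounded the number of recurrences of an
event on disjoint time intervals by a Poisson variable. (We have not
compared their proof with the one above.) The recursion \eqref{Erec} gives
a bound of their type at every level. In Step~2, assume $q>0$, and for
$x\in[q,1]$ let
\[
\phi_m(x):=1-\frac qx\sum_{r=0}^{m-1}\frac{(\log(x/q))^r}{r!}.
\]
This is the probability that a Poisson variable of mean $\log(x/q)$ is at
least $m$, so it is nondecreasing in $x$. Differentiation shows that
$x\phi_{m+1}(x)=\int_q^x\phi_m(y)\,dy$. Therefore
\[
\sum_{j=a+1}^n (Q_{j-1}-Q_j)\,\phi_m(Q_j)
\leq \int_q^{Q_a}\phi_m(y)\,dy=Q_a\,\phi_{m+1}(Q_a),
\]
and \eqref{Erec} yields $f_l(a)\leq\phi_m(Q_a)F_{l+m}$ by induction on $m$.
So whenever $q_i>0$, the $i$th factor of $B$ may be replaced by the
probability that a Poisson variable of mean $-\log q_i$ is at least $n_i$.

\end{document}
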